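\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Nonlocal fast diffusion without iteration]{Positivity and asymptotic behaviour for nonlocal fast diffusion, without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of de Pablo, Quir\'os and Ruiz-Cases on the equation $\partial_tu+\LL\varphi(u)=0$, with $\LL$ a stable-like operator and $\varphi$ a singular nonlinearity: a weak Harnack inequality, and convergence to the Barenblatt solution for large times.

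Both come from applying an elementary identity for the nonlocal energy to time averages of $\varphi(u)$. No Moser or De Giorgi iteration, John--Nirenberg lemma or H\"older estimate for the equation is needed, and the second theorem no longer depends on the first. The convergence turns out to be uniform in the whole space, which had been left open.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Goal.}
Our purpose is to simplify the proofs of the main results of \cite{PQRC}, which concern the problem
\begin{equation}\label{P}\tag{P}
\partial_tu+\LL\varphi(u)=0\quad\text{in }Q=\RR^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $0\le u_0\in L^1(\RR^N)$ and
\[
\LL f(x)=P.V.\int_{\RR^N}(f(x)-f(y))J(x,y)\,dy .
\]
We keep the hypotheses of that paper. The kernel is measurable and, for some $\sigma\in(0,2)$ and $\Lambda>0$,
\begin{equation}\label{HJ}\tag{H$_J$}
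\begin{gathered}
J(x,y)=J(y,x),\qquad J(x,x+y)=J(x,x-y),\\
\Lambda^{-1}\le|x-y|^{N+\sigma}J(x,y)\le\Lambda .
\end{gathered}
\end{equation}
The nonlinearity satisfies
\begin{equation}\label{Hphi}\tag{H$_\varphi$}
\begin{gathered}
\varphi\in C([0,\infty))\cap C^1((0,\infty))\text{ is strictly increasing},\qquad\varphi(0)=0,\\
\varphi^{1+A}\text{ is concave for some }A>0 .
\end{gathered}
\end{equation}
Concavity survives when $A$ is decreased. Hence we may take $A\le1$, and $\varphi$ itself is concave, with $\varphi'>0$. We discard the trivial case $u_0\equiv0$.

\subsection{Main results.}
The first result is \cite[Theorem 1.1]{PQRC}, stated here for every time and with an explicit constant.

\begin{Theorem}[Positivity]\label{thm:pos}
Let $u$ be a bounded weak solution of \eqref{P}, and let $1\le p<N/(N-\sigma)_+$. For all $t>0$, $R>0$ and $x_0\in\RR^N$,
\[
\essinf_{B_R(x_0)}\varphi(u(t))\ge c\Big(1+\frac{R^\sigma}{A\varpi t}\Big)^{-2}\Big(R^{-N}\int_{B_R(x_0)}\varphi(u(t))^p\Big)^{1/p},
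\]
where $\varpi=\varphi'(\|u\|_\infty)$ and $c=c(N,\sigma,\Lambda,p)>0$.
\end{Theorem}

Thus $u(t)$ is bounded away from zero on every ball, unless $u(t)\equiv0$. The second result contains \cite[Theorem 1.2]{PQRC}. Let $\mu_{N,\sigma}|x-y|^{-N-\sigma}$ be the kernel of $(-\Delta)^{\sigma/2}$, and put $m_c=(N-\sigma)_+/N$.

\begin{Theorem}[Asymptotic behaviour]\label{thm:asy}
Let $u$ be a bounded weak solution of \eqref{P}, and let $M=\int u_0$. Suppose that, for some $m\in(m_c,1)$,
\begin{equation}\label{limits}
\lim_{|x-y|\to\infty}|x-y|^{N+\sigma}J(x,y)=c_1>0,\qquad\lim_{s\to0^+}s^{1-m}\varphi'(s)=c_2>0 .
\end{equation}
Put $\alpha=N/(N(m-1)+\sigma)$ and $\kappa=c_1c_2/(m\mu_{N,\sigma})$, and let $\BB_M$ be the unique weak solution of
\begin{equation}\label{model}
\partial_tv+\kappa(-\Delta)^{\sigma/2}v^m=0\quad\text{in }Q
\end{equation}
with initial trace $M\delta_0$. Then, as $t\to\infty$,
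\[
\|u(t)-\BB_M(t)\|_{L^1(\RR^N)}\to0,\qquad t^\alpha\|u(t)-\BB_M(t)\|_{L^\infty(\RR^N)}\to0 .
\]
\end{Theorem}

\begin{Remark}
\emph{(i)} In \cite{PQRC} the $L^\infty$ convergence is proved on the balls $B_{Rt^{\alpha/N}}$, and its validity in $\RR^N$ is left open.

\noindent\emph{(ii)} The constant in the weak Harnack inequality of \cite{PQRC} also depends on $\|u\|_\infty$, through $\varpi$. This cannot be avoided. If $\varphi(s)=s^m$, then $\lambda u(x,\lambda^{m-1}t)$ is a solution, and letting $\lambda\to\infty$ a uniform constant would give the inequality for arbitrary initial data.
\end{Remark}

\subsection{Outline of the proofs.}
The average $W$ of $\varphi(u)$ over a time interval solves a linear elliptic equation. A monotonicity property in time compares $W$ with the values of $\varphi(u)$ at the endpoints. To the elliptic equation we apply the identity
\[
\EE(z,z_+)=\EE(z_+,z_+)+\iint z_+(x)z_-(y)J(x,y)\,dxdy,
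\]
where $\EE$ is the energy of $\LL$. The double integral will be bounded from below by a multiple of $\int z_+$, and the equation bounds the left-hand side from above by another such multiple. Comparing the two factors gives a pointwise estimate in one step.

For Theorem \ref{thm:pos} we take $z=\lambda\psi-W$, with $\psi$ a bump function. Small values of $\lambda$ control the infimum of $W$, and large ones its level sets. For Theorem \ref{thm:asy} the identity yields an interpolation inequality, Lemma \ref{lem:sup}. It gives the smoothing effect, and it turns the $L^1$ convergence, obtained from Rellich's theorem, into uniform convergence.

Apart from standard facts on Sobolev spaces we quote two results, both also used in \cite{PQRC}: the well-posedness of \eqref{P} and the description of $\BB_M$. They are stated in Section \ref{sec:pre}. The method is purely nonlocal, and its constants are not stable as $\sigma\to2$.

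\subsection{Precedents.}
In \cite{PQRC}, positivity is proved by Moser's method, following \cite{Ka,FK}: a logarithmic estimate, the John--Nirenberg lemma and two iterations. Positivity is then combined with a uniform version of the H\"older theory for \eqref{P} to obtain compactness of rescaled solutions. We keep three things from that paper: the passage to an elliptic inequality through the monotonicity of Crandall and Pierre \cite{CP}, the tail estimate, and the rescaling scheme, which follows \cite{Va}. Other approaches to Harnack estimates for equations with power nonlinearities, in a local setting and by expansion of positivity, can be found in \cite{Pr,CDS}.

The devices we use have known sources. The double integral above is the extra term exploited in \cite{CCV,Co} within De Giorgi's method. Sliding a bump under a supersolution gives the case $p=1$ of the weak Harnack inequality for viscosity supersolutions in \cite{RS}. Truncation energies that grow linearly with the height are classical \cite{B6}. They were used recently in \cite{LT} to pass from a known subcritical nonlocal weak Harnack inequality to an endpoint one. Lemma \ref{lem:sup} is a weak form of the lower bound for the fractional Laplacian at a maximum point in \cite{CC}. Finally, time monotonicity is combined with Green functions to obtain smoothing effects in \cite{BE,BII}.

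\section{Preliminaries}\label{sec:pre}

\subsection{On the operator.}
Let
\[
\EE(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))J(x,y)\,dxdy .
\]
We denote by $X$ the space of bounded functions with $\EE(f,f)<\infty$, and by $X_0$ the subspace of those vanishing outside a set of finite measure. These spaces do not depend on the kernel, and $X_0\subset H^{\sigma/2}(\RR^N)$. If $0\le f\in X$ and $|\{f>\varepsilon\}|<\infty$ for every $\varepsilon>0$, then $(f-\varepsilon)_+\in X_0$ converges to $f$ in energy as $\varepsilon\to0$, so $f\in\dot H^{\sigma/2}(\RR^N)$.

For $z\in X$, we write $\LL z\le f$ if $\EE(z,g)\le\int fg$ for all $0\le g\in X_0$, and similarly for $\ge$ and $=$. If $f\in L^2$, it suffices by density to check $\LL z=f$ on test functions in $C_c^\infty$.

Write $z=z_+-z_-$. Since $z_+z_-=0$, expanding the product gives
\begin{equation}\label{key}
\begin{gathered}
-\EE(z_+,z_-)=\II(z):=\iint z_+(x)z_-(y)J(x,y)\,dxdy\ge0,\\
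\EE(z,z_+)=\EE(z_+,z_+)+\II(z).
\end{gathered}
\end{equation}

For $\zeta\in C_c^\infty(\RR^N)$, the second condition in \eqref{HJ} gives
\begin{equation}\label{second}
\LL\zeta(x)=\frac12\int\big(2\zeta(x)-\zeta(x+y)-\zeta(x-y)\big)J(x,x+y)\,dy .
\end{equation}
Consequently, for $1\le q\le\infty$ and with constants depending only on $\zeta,N,\sigma,\Lambda$,
\begin{equation}\label{bump}
|\LL\zeta(x)|\le C(1+|x|)^{-N-\sigma},\qquad\|\LL[\zeta(\cdot/R)]\|_q\le CR^{N/q-\sigma}.
\end{equation}
Symmetrizing on $\{|x-y|>\varepsilon\}$ and letting $\varepsilon\to0$, we also get $\EE(\zeta,g)=\int g\,\LL\zeta$ for all $g\in X$. We fix once and for all $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ in $B_1$.

\subsection{On the concept of solution.}
A \emph{weak solution} of \eqref{P} is a function $u\in C([0,\infty);L^1(\RR^N))$ with $u(0)=u_0$ such that $w=\varphi(u)$ belongs to $L^2_{\rm loc}((0,\infty);\dot H^{\sigma/2}(\RR^N))$ and $\iint_Qu\,\partial_t\xi=\int_0^\infty\EE(w,\xi)\,dt$ for all $\xi\in C_c^\infty(Q)$. For bounded solutions this identity is equivalent to
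\begin{equation}\label{weak}
\int(u(b)-u(a))\zeta=-\int_a^b\EE(w,\zeta)\,dt=-\int_a^b\!\!\int w\,\LL\zeta
\end{equation}
for all $\zeta\in C_c^\infty(\RR^N)$ and $0<a<b$. By continuity, the first and last terms agree also for $a=0$.

By \cite[Theorem 1.1 and Section 3]{PQR}, for $0\le u_0\in L^1\cap L^\infty$ there is a unique bounded weak solution. It is nonnegative, and it is the limit of the implicit Euler scheme. That is, for $h>0$ there are $0\le u_n\in L^1\cap L^\infty$ with
\begin{equation}\label{scheme}
\varphi(u_n)\in X,\qquad h\LL\varphi(u_n)=u_{n-1}-u_n,\qquad n\ge1,
\end{equation}
and $u_n\to u(t)$ in $L^1$ as $h\to0$ and $nh\to t$.

\subsection{On the monotonicity in time.}
Every bounded weak solution satisfies the estimate of Crandall and Pierre \cite{CP}:
\begin{equation}\label{mono}
w(a)\ge(a/b)^{1/A}w(b)\quad\text{a.e. in }\RR^N,\qquad0<a<b .
\end{equation}
A direct proof is given in the Appendix.

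\subsection{On the fundamental solution.}
Weak solutions of \eqref{model} for $t>0$ are defined as above, with continuity in $L^1$ required only on $(0,\infty)$. Let $m_c<m<1$ and $M>0$. By \cite[Theorem 1.1]{Va}, exactly one nonnegative weak solution $\BB_M$ satisfies
\[
\lim_{t\to0^+}\int\BB_M(t)\zeta=M\zeta(0)\quad\text{for all bounded continuous }\zeta .
\]
It has the form $\BB_M(x,t)=t^{-\alpha}F(xt^{-\alpha/N})$, with $F$ continuous and vanishing at infinity. (The statement in \cite{Va} refers to continuous solutions, but all nonnegative weak solutions of \eqref{model} are continuous in $Q$ \cite{PQRV}.)

\section{Positivity of solutions}

\subsection{Time averages.}
Let $u$ be a bounded weak solution and $w=\varphi(u)$. For $0<a<b$ we put
\[
W_{a,b}=\frac1{b-a}\int_a^bw(t)\,dt,\qquad\theta=(a/b)^{1/A}.
\]

\begin{Lemma}\label{lem:av}
The function $W=W_{a,b}$ belongs to $X$, and
\begin{gather}
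\LL W=\frac{u(a)-u(b)}{b-a},\label{ell}\\
\theta\,w(b)\le W\le\theta^{-1}w(a),\label{sandwich}\\
\frac{u(b)-u(a)}{b-a}\le\frac1{Aa}\,\frac{\varphi(u(b))}{\varphi'(u(b))},\label{oneside}
\end{gather}
where the last quotient is taken to be zero if $u(b)=0$.
\end{Lemma}

\begin{proof}
Jensen's inequality gives $W\in X$. Then \eqref{ell} is \eqref{weak}, and \eqref{sandwich} follows by averaging \eqref{mono}. Where $u(b)>0$, concavity and \eqref{mono} give
\[
\varphi'(u(b))(u(b)-u(a))\le w(b)-w(a)\le(1-\theta)w(b),
\]
and $1-\theta\le\log(1/\theta)\le(b-a)/(Aa)$. Where $u(b)=0$, \eqref{oneside} is trivial.
\end{proof}

\subsection{The elliptic inequality.}

\begin{Proposition}\label{prop:wh}
Let $0\le W\in X$ satisfy $\LL W\ge-\eta W$, with $\eta\ge0$, and let $1\le p<N/(N-\sigma)_+$. Then, for some $C=C(N,\sigma,\Lambda,p)$ and every ball $B_R(x_0)$,
\[
\Big(R^{-N}\int_{B_R(x_0)}W^p\Big)^{1/p}\le C(1+\eta R^\sigma)^2\essinf_{B_R(x_0)}W .
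\]
\end{Proposition}

\begin{proof}
The change of variables $x\mapsto x_0+Rx$ preserves \eqref{HJ} and turns $\eta$ into $\eta R^\sigma$, so we may assume that the ball is $B_1$. Put
\[
K=1+\eta+\|\LL\psi\|_\infty\le C(1+\eta),\qquad S=\int_{B_2}W .
\]
We may assume $S>0$. For $\lambda>0$ let
\[
z=\lambda\psi-W,\qquad T=\min\{W,\lambda\psi\}=\lambda\psi-z_+=W-z_- .
\]
Both $z_+$ and $T$ vanish outside $B_2$. Using $z_+$ as a test function,
\begin{equation}\label{test}
-\EE(W,z_+)\le\eta\int Wz_+ .
\end{equation}

\noindent\textsc{The infimum.} Since $W\le\lambda$ where $z>0$, \eqref{key} and \eqref{test} give
\[
\II(z)\le\EE(z,z_+)\le\lambda\int z_+\LL\psi+\eta\int Wz_+\le\lambda K\int z_+ .
\]
On the other hand, $z_-\ge W-\lambda$, and $J\ge c_0:=\Lambda^{-1}4^{-N-\sigma}$ in $B_2\times B_2$. Hence
\[
\II(z)\ge c_0\,(S-\lambda|B_2|)\int z_+ .
\]
If $\lambda=cS/K$ with $c=c(N,\sigma,\Lambda)$ small, then $c_0(S-\lambda|B_2|)>\lambda K$, and so $z_+=0$. Therefore
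\begin{equation}\label{inf}
\essinf_{B_1}W\ge cS/K .
\end{equation}

\noindent\textsc{The level sets.} Now let $\lambda>0$ be arbitrary. By \eqref{key} and \eqref{test},
\begin{align*}
\EE(T,T)&=\EE(\lambda\psi-z_+,W-z_-)=\lambda\EE(\psi,T)-\EE(z_+,W)-\II(z)\\
&\le\lambda\int T\LL\psi+\eta\int Wz_+\le\lambda KS,
\end{align*}
because $T\le W$ and $z_+\le\lambda$. Also $\|T\|_2^2\le\lambda S$. Fix $r$ with $p<r<N/(N-\sigma)_+$, so that $H^{\sigma/2}(\RR^N)\subset L^{2r}(\RR^N)$. As $T=\lambda$ in $B_1\cap\{W>\lambda\}$,
\[
\lambda^2\,|B_1\cap\{W>\lambda\}|^{1/r}\le\|T\|_{2r}^2\le C\lambda KS .
\]
It follows that
\[
\int_{B_1}W^p\le p\int_0^\infty\lambda^{p-1}\min\big\{|B_1|,(CKS/\lambda)^r\big\}\,d\lambda\le C(KS)^p .
\]
Together with \eqref{inf}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Take $a=t<b$. Since $\varphi'\ge\varpi$ in $(0,\|u\|_\infty]$, Lemma \ref{lem:av} gives
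\[
\LL W_{t,b}\ge-\frac{w(b)}{A\varpi t}\ge-\frac{W_{t,b}}{A\varpi t\,\theta}.
\]
By Proposition \ref{prop:wh} and \eqref{sandwich},
\[
\theta\Big(R^{-N}\int_{B_R(x_0)}w(b)^p\Big)^{1/p}\le\frac C\theta\Big(1+\frac{R^\sigma}{A\varpi t\,\theta}\Big)^2\essinf_{B_R(x_0)}w(t).
\]
Let $b\downarrow t$. Then $\theta\to1$, and $w(b)\to w(t)$ in $L^p_{\rm loc}$, since $u$ is bounded and continuous in $L^1$.
\end{proof}

\section{Asymptotic behaviour}

We begin with the inequality that replaces regularity theory.

\begin{Lemma}\label{lem:sup}
Let $z\in X$ satisfy $\LL z\le K$ for a constant $K\ge0$, and let $z_+\in L^q(\RR^N)$, $1\le q<\infty$. Then, with $C=C(N,\sigma,\Lambda,q)$,
\[
\|z_+\|_\infty^{1+\sigma q/N}\le CK\|z_+\|_q^{\sigma q/N}.
\]
\end{Lemma}

\begin{proof}
We may assume $\lambda=\|z_+\|_\infty/3>0$. The set $E=\{z>\lambda\}$ satisfies $0<|E|\le\lambda^{-q}\|z_+\|_q^q$, and $g=(z-2\lambda)_+$ is a nonzero element of $X_0$. Choose $\rho$ with $|B_\rho|=2|E|$. For every $x$ we have $(z-2\lambda)_-\ge\lambda$ in $B_\rho(x)\setminus E$, a set of measure at least $|E|$. Hence, by \eqref{key},
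\[
\frac{\lambda|E|}{\Lambda\rho^{N+\sigma}}\int g\le\II(z-2\lambda)\le\EE(z,g)\le K\int g .
\]
Thus $\lambda\le CK|E|^{\sigma/N}$, and the bound for $|E|$ gives the result.
\end{proof}

From now on we assume \eqref{limits}. Multiplying $\varphi$ by $m/c_2$ and $J$ by $c_2/m$ does not change the equation, so we may suppose that
\begin{equation}\label{norm}
\lim_{s\to0^+}s^{-m}\varphi(s)=1,\qquad\lim_{|x-y|\to\infty}|x-y|^{N+\sigma}J(x,y)=\kappa\mu_{N,\sigma}.
\end{equation}
Since $\varphi'$ is continuous and positive, there is $D\ge1$ such that
\begin{equation}\label{power}
D^{-1}s^m\le\varphi(s)\le Ds^m,\quad\varphi'(s)\ge D^{-1}s^{m-1}\qquad\text{for }0<s\le\|u\|_\infty .
\end{equation}
Note that $1/\alpha=m-1+\sigma/N>0$.

\begin{Proposition}[A priori estimates]\label{prop:est}
Let $u$ be a bounded weak solution of \eqref{P} for which \eqref{power} holds. Then $\int u(t)=M$ for all $t$. Moreover, for $t,R>0$, $0<a<b$ and $\zeta\in C_c^\infty(\RR^N)$,
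\begin{align}
\Big|\int(u(t)-u_0)\zeta\Big|&\le Ct\,\|\LL\zeta\|_{1/(1-m)},\label{trace}\\
\int_{|x|>2R}u(t)&\le\int_{|x|>R}u_0+CtR^{-N/\alpha},\label{tail}\\
\|u(t)\|_\infty&\le Ct^{-\alpha},\label{smooth}\\
\|u(b)-u(a)\|_1&\le C(b-a)/a,\label{lip}\\
\EE(w(t),w(t))&\le Ct^{-1-m\alpha}.\label{energy}
\end{align}
The constant $C$ depends only on $N,\sigma,\Lambda,m,A,D$ and $M$.
\end{Proposition}

\begin{proof}
\textsc{Mass and tails.} We have $\|w(s)\|_{1/m}\le D\|u(s)\|_1^m$. So \eqref{weak} and H\"older's inequality give \eqref{trace} with $C=D\sup_{[0,t]}\|u\|_1^m$. For $\zeta=\psi(\cdot/R)$, \eqref{bump} gives $\|\LL\zeta\|_{1/(1-m)}\le CR^{-N/\alpha}$. Letting $R\to\infty$ we find that mass is conserved, so the constant in \eqref{trace} is $DM^m$. Keeping $R$ fixed, we then get \eqref{tail}.

\noindent\textsc{Smoothing.} By Lemma \ref{lem:av}, the function $W=W_{t/2,t}$ satisfies
\[
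\LL W\le\frac2t\|u(t/2)\|_\infty,\qquad\|W\|_{1/m}\le DM^m,\qquad\|u(t)\|_\infty^m\le C\|W\|_\infty .
\]
Lemma \ref{lem:sup} with $q=1/m$ yields $\|u(t)\|_\infty^{m+\sigma/N}\le Ct^{-1}\|u(t/2)\|_\infty$. In terms of $\Phi(t)=t^\alpha\|u(t)\|_\infty$, this reads
\[
\Phi(t)^{1+1/\alpha}\le C\,\Phi(t/2).
\]
The supremum of $\Phi$ over a bounded interval $(0,t_0]$ is finite, because $u$ is bounded. It is therefore at most $C^\alpha$, which proves \eqref{smooth}.

\noindent\textsc{Continuity in time.} By \eqref{oneside} and \eqref{power}, $u(b)-u(a)\le C\frac{b-a}a\,u(b)$. As the masses are equal, $\|u(b)-u(a)\|_1=2\int(u(b)-u(a))_+$, and \eqref{lip} follows.

\noindent\textsc{Energy.} Let $W=W_{t,b}$, and test \eqref{ell} with $g=(W-\varepsilon)_+\in X_0$. By \eqref{key}, \eqref{smooth} and \eqref{lip},
\[
\EE(g,g)\le\EE(W,g)\le\|W\|_\infty\frac{\|u(t)-u(b)\|_1}{b-t}\le Ct^{-1-m\alpha}.
\]
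As $\varepsilon\to0$ and $b\downarrow t$ we have $g\to w(t)$ in $L^1_{\rm loc}$, and Fatou's lemma gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
For $k\ge1$, the function $u_k(x,t)=k^\alpha u(k^{\alpha/N}x,kt)$ is a bounded weak solution, with mass $M$, of the equation $\partial_tu_k+\LL_k\varphi_k(u_k)=0$, where
\[
\varphi_k(s)=k^{m\alpha}\varphi(k^{-\alpha}s),\qquad J_k(x,y)=k^{\alpha(N+\sigma)/N}J(k^{\alpha/N}x,k^{\alpha/N}y).
\]
Conditions \eqref{HJ}, \eqref{Hphi} and \eqref{power} hold with the same constants. So Proposition \ref{prop:est} applies to $u_k$ and $w_k=\varphi_k(u_k)$, uniformly in $k$. By self-similarity,
\begin{align*}
\|u(k)-\BB_M(k)\|_1&=\|u_k(1)-\BB_M(1)\|_1,\\
k^\alpha\|u(k)-\BB_M(k)\|_\infty&=\|u_k(1)-\BB_M(1)\|_\infty .
\end{align*}
We must show that the right-hand sides tend to zero as $k\to\infty$.

\noindent\textsc{Compactness.} Fix $t>0$. By \eqref{power} and \eqref{smooth}, $\varphi_k'$ is bounded below on $(0,\|u_k(t)\|_\infty]$, uniformly in $k$. Hence \eqref{energy} shows that $\{u_k(t)\}$ is bounded in $H^{\sigma/2}(\RR^N)$, and so it is precompact in $L^1_{\rm loc}$ by Rellich's theorem. Since $\int_{|x|>R}u_k(0)\le\int_{|x|>R}u_0$, it is precompact in $L^1(\RR^N)$ by \eqref{tail}. By \eqref{lip} and the Arzel\`a--Ascoli theorem, every sequence $k\to\infty$ has a subsequence along which
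\[
u_k\to v\quad\text{in }C([a,b];L^1(\RR^N))\quad\text{for all }0<a<b .
\]
Next, $k^{-\alpha}u_k(t)\le C(kt)^{-\alpha}$, so \eqref{norm} gives
\begin{equation}\label{ratio}
w_k=(1+o(1))\,u_k^m\quad\text{uniformly in }\RR^N\times[a,b].
\end{equation}
Using $|r^m-s^m|\le|r-s|^m$, we obtain
\begin{equation}\label{conv}
w_k\to v^m\quad\text{in }C([a,b];L^{1/m}(\RR^N)).
\end{equation}

\noindent\textsc{Identification of the limit.} Let $\zeta\in C_c^\infty(\RR^N)$. By \eqref{second}, \eqref{norm} and dominated convergence, $\LL_k\zeta\to\kappa(-\Delta)^{\sigma/2}\zeta$ pointwise. By \eqref{bump}, this convergence also holds in $L^{1/(1-m)}$. Thus \eqref{conv} allows us to pass to the limit in \eqref{weak}:
\[
\int(v(b)-v(a))\zeta=-\kappa\int_a^b\!\!\int v^m(-\Delta)^{\sigma/2}\zeta .
\]
The bounds \eqref{smooth} and \eqref{energy} pass to $v$ by Fatou's lemma, so $v$ is a weak solution of \eqref{model} for $t>0$. Since $\int u_k(0)\zeta\to M\zeta(0)$, \eqref{trace} gives
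\[
\Big|\int v(t)\zeta-M\zeta(0)\Big|\le C_\zeta\,t .
\]
As $v\ge0$ and $\int v(t)=M$, the convergence $\int v(t)\zeta\to M\zeta(0)$ extends to all bounded continuous $\zeta$. Therefore $v=\BB_M$, and the whole family converges. This proves the $L^1$ statement.

\noindent\textsc{Uniform convergence.} Fix $0<a<b$, and let $W^k_{a,b}$ and $V_{a,b}$ be the averages of $w_k$ and $\BB_M^m$ over $(a,b)$. We claim that
\begin{equation}\label{unif}
\|W^k_{a,b}-V_{a,b}\|_\infty\to0 .
\end{equation}
The function $V_{a,b}$ is continuous and vanishes at infinity. Given $\varepsilon>0$, we can thus choose $\zeta\in C_c^\infty(\RR^N)$ with $\|V_{a,b}-\zeta\|_\infty\le\varepsilon$. For either sign, put
\[
z_k=\pm(W^k_{a,b}-\zeta)-\varepsilon\in X .
\]
By \eqref{ell}, \eqref{smooth} and \eqref{bump}, $\LL_kz_k\le K$ with $K$ independent of $k$. Moreover $(z_k)_+\le|W^k_{a,b}-V_{a,b}|$, which tends to zero in $L^{1/m}$ by \eqref{conv}. Lemma \ref{lem:sup} gives $\|(z_k)_+\|_\infty\to0$. Hence $\limsup_k\|W^k_{a,b}-V_{a,b}\|_\infty\le2\varepsilon$, and \eqref{unif} follows.

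Finally, by \eqref{sandwich}, for $0<\delta<1$,
\[
(1+\delta)^{-1/A}\,W^k_{1,1+\delta}\le w_k(1)\le(1-\delta)^{-1/A}\,W^k_{1-\delta,1}.
\]
Let $k\to\infty$ and then $\delta\to0$. Both sides converge uniformly to $\BB_M^m(1)$, by \eqref{unif} and the self-similar form of $\BB_M$. So $w_k(1)\to\BB_M^m(1)$ uniformly in $\RR^N$. By \eqref{ratio} and \eqref{smooth}, also $u_k(1)\to\BB_M(1)$ uniformly.
\end{proof}

\section*{Appendix: Monotonicity in time}

We prove \eqref{mono} by establishing its analogue for the scheme \eqref{scheme}. Put $w_n=\varphi(u_n)$ and $\theta_n=(1-1/n)^{1/A}$. We claim that
\[
\theta_nw_n\le w_{n-1},\qquad n\ge1 .
\]
This says that $n^{-1/A}w_n$ is nonincreasing in $n$, and \eqref{mono} follows on letting $h\to0$.

The case $n=1$ is trivial. Assume the claim for $n$, and write $\theta=\theta_{n+1}$ and $z=\theta w_{n+1}-w_n$. Then
\[
h\LL z=f:=(u_n-u_{n-1})-\theta(u_{n+1}-u_n).
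\]
It suffices to show that $f<0$ in $\{z>0\}$. Indeed, $(z-\varepsilon)_+\in X_0$ for $\varepsilon>0$, and \eqref{key} gives $0\le\int f\,(z-\varepsilon)_+$, which then forces $z\le\varepsilon$.

Consider a point where $z>0$. If $u_n=0$, then $f\le-\theta u_{n+1}<0$. If $u_n>0$, we use the concavity of $G=\varphi^{1+A}$, together with $w_{n-1}\ge\theta_nw_n$ and $w_{n+1}>w_n/\theta$:
\begin{align*}
G'(u_n)f&\le\big(G(u_n)-G(u_{n-1})\big)-\theta\big(G(u_{n+1})-G(u_n)\big)\\
&<G(u_n)\big(1-\theta_n^{1+A}-\theta^{-A}+\theta\big)=G(u_n)\Big(\theta-\frac1n-\frac{n-1}n\,\theta_n\Big).
\end{align*}
The last factor is nonpositive. Indeed, $s\mapsto s^{1/A}$ is convex because $A\le1$, and so
\[
\frac1n+\frac{n-1}n\,\theta_n\ge\Big(\frac{n^2-n+1}{n^2}\Big)^{1/A}\ge\Big(\frac n{n+1}\Big)^{1/A}=\theta .
\]
Since $G'(u_n)>0$, we conclude that $f<0$. \qed

\end{document}
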